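\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Bigabs}[1]{\Bigl\lvert#1\Bigr\rvert}
\newcommand{\Bignorm}[1]{\Bigl\lVert#1\Bigr\rVert}
\newcommand{\BMO}{\mathit{BMO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}

\title{Complex interpolation between $L^\infty$ and BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the complex interpolation spaces between $L^\infty$ and $\BMO$ on $\R^n$, and those between $L^1$ and the Hardy space $H^1$. These are the two couples left open by the interpolation theorems of Fefferman--Stein and Janson--Jones. A function belongs to $[L^\infty,\BMO]^\theta$ exactly when it has the form $\sum_{k\geq0}2^{k\theta}a_k$, where the $\ell^2$-valued function $(a_k)$ is bounded and $(2^ka_k)$ has bounded mean oscillation. As an application we find the optimal inclusions between the complex and the real interpolation spaces, and we show that the $K$-functional does not determine membership in $[L^\infty,\BMO]^\theta$.
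\end{abstract}

\maketitle

\section{Introduction}

Let $f_Q$ denote the mean of a function $f$ over a cube $Q\subset\R^n$. The space $\BMO$ of functions of \emph{bounded mean oscillation} is defined, modulo constants, by the norm
\[
   \norm{f}_*=\sup_Q\Bigl(\frac1{\abs{Q}}\int_Q\abs{f-f_Q}^2\Bigr)^{1/2}.
\]
We use $\norm{\cdot}_*$ and $\norm{\cdot}_\infty$ for $\ell^2$-valued functions too, and then $\abs{\cdot}$ is the norm of $\ell^2$. The Hardy space $H^1$ consists of those $g\in L^1$ whose Riesz transforms $R_1g,\dots,R_ng$ are integrable, and its dual is $\BMO$. When $L^\infty$ is paired with $\BMO$, it is also taken modulo constants. For $0<\theta<1$ we write $[X_0,X_1]_\theta$ and $[X_0,X_1]^\theta$ for the lower and upper \emph{complex interpolation spaces} of Calder\'on \cite{Calderon}, and $(X_0,X_1)_{\theta,q}$ for the spaces of the real method. Background can be found in \cite{Stein} and \cite{BL}.

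Fefferman and Stein \cite{FS} showed that $H^1$ may replace $L^1$, and $\BMO$ may replace $L^\infty$, in complex interpolation with $L^p$, $1<p<\infty$. By the work of Janson and Jones \cite{JJ} (see also Wolff \cite{Wolff}) one still obtains Lebesgue spaces when one of $L^1$, $H^1$ is interpolated with one of $L^\infty$, $\BMO$. This leaves the problem of identifying the complex interpolation spaces of the two couples
\[
   (L^1,H^1)\qquad\text{and}\qquad(L^\infty,\BMO).
\]

For the real method much is known. Jawerth and Torchinsky \cite{JT} expressed the $K$-functional $K(t,f)$ of $(L^\infty,\BMO)$ through the oscillation of $f$ on cubes from which a portion of relative measure $e^{-t}$ has been discarded. Atomic spaces between $H^1$ and $L^1$ were introduced in \cite{AT}, and $(L^\infty,\BMO)_{\theta,\infty}$ and its predual are studied in the recent preprint \cite{Growth}. For the complex method we know of no earlier description. General theory places the complex spaces between the real spaces with $q=1$ and $q=\infty$.

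We solve the problem in terms of the following two square function conditions on sequences $(f_k)_{k\geq0}$ in $L^\infty$ and $(g_k)_{k\geq0}$ in $H^1$:
\begin{equation}\tag{B}\label{B}
   \norm{(2^{-k\theta}f_k)_k}_\infty+\norm{(2^{k(1-\theta)}f_k)_k}_*<\infty,
\end{equation}
\begin{equation}\tag{H}\label{H}
   \int_{\R^n}\Bigl(\sum_k4^{k\theta}\abs{g_k}^2
   +\sum_k\sum_{j=1}^n4^{-k(1-\theta)}\abs{R_jg_k}^2\Bigr)^{1/2}<\infty.
\end{equation}
They imply that $\sum f_k$ converges in $\BMO$ and $\sum g_k$ in $L^1$. Let $Y_\theta$ and $Z_\theta$ be the respective spaces of sums, normed by the infimum of the left-hand side over all representations.

\begin{theorem}\label{thm:Main}
Let $n\geq1$ and $0<\theta<1$. Then, with equivalence of norms,
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $[L^\infty,\BMO]^\theta=Y_\theta$,
\item $[L^\infty,\BMO]_\theta$ is the closure of $L^\infty$ in $Y_\theta$,
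\item $[L^1,H^1]_\theta=Z_\theta$.
\end{enumerate}
\end{theorem}

In the language of Kunstmann \cite{Kunstmann} and of Lindemulder and Lorist \cite{LL}, the complex method agrees on these couples with the $\ell^2$-method. The resulting spaces differ from all those of the real method.

\begin{cor}\label{cor:Real}
Let $0<\theta<1$ and $1\leq q\leq\infty$.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $(L^\infty,\BMO)_{\theta,q}\subset[L^\infty,\BMO]^\theta$ if and only if $q\leq2$.
\item $[L^\infty,\BMO]_\theta\subset(L^\infty,\BMO)_{\theta,q}$ if and only if $q=\infty$.
\item There are $f,h\in\BMO$ such that $K(t,h)\leq K(t,f)$ for all $t>0$ and $f\in[L^\infty,\BMO]^\theta$, but $h\notin[L^\infty,\BMO]^\theta$.
\end{enumerate}
\end{cor}

Half of Theorem~\ref{thm:Main} follows from Parseval's formula. The difficulty in the other half is that \eqref{B} controls the power series $\sum f_k(x)z^k$ on two circles only in the mean square, separately for each point or cube. The complex method asks for bounds that hold for all points and cubes at once. We obtain them by multiplying the terms of the series by bounded analytic functions of $z$. Each multiplier has to be chosen with little knowledge of the other terms, since otherwise it would vary too fast with $x$. Such multipliers are constructed in Section~\ref{sec:Bal} with the help of Carleson's theorem on Fourier series. Section~\ref{sec:App} derives from them one approximation result for each endpoint. Theorem~\ref{thm:Main} is proved in Section~\ref{sec:Int}, and Corollary~\ref{cor:Real} in Section~\ref{sec:Real}.

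The unit circle $\T$ carries normalized arc length, and $H^\infty=H^\infty(\T)$. The constants in $\lesssim$ depend at most on $n$ and $\theta$. In particular, they do not depend on the integer parameter $L$ used below.

\section{Balancing by analytic multipliers}
\label{sec:Bal}

This section concerns functions on $\T$ only. By a \emph{configuration} we mean a finitely supported sequence $v=(v_\sigma)_{\sigma\in\Z}$ of monomials $v_\sigma=c_\sigma z^{k_\sigma}$, with $\abs{c_\sigma}\leq1$ and $k_\sigma\in\Z$, such that the exponents of the non-zero terms form a monotone sequence and take no value more than four times. The indices $\sigma$ are called \emph{levels}. Fix an integer $L\geq1$. We say that the level $\sigma$ is \emph{visible at} $j\in\Z$ if
\[
   \abs{c_\sigma}^2\geq2^{j+L-\sigma}.
\]
This forces $j\leq\sigma-L$. Let $v^{[j]}$ be obtained from $v$ by replacing with $0$ the terms that are not visible at $j$.

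\begin{prop}\label{prop:Bal}
Let $\mathcal V$ be a finite set of configurations. There are functions $E_\sigma=E_\sigma^v\in H^\infty$, for $\sigma\in\Z$ and $v\in\mathcal V$, such that $E_\sigma(0)=1$, $\norm{E_\sigma}_\infty\lesssim1$, and $E_\sigma^v$ depends only on $\sigma$ and $v^{[\sigma]}$. Moreover, for each $v$ the terms $v_\sigma E_\sigma$ can be grouped into sums $\Gamma_\tau=\Gamma_\tau^v$, $\tau\in\Z$, where $\Gamma_\tau$ contains only terms with $\sigma\geq\tau$ and
\begin{equation}\label{eq:Gamma}
   \sum_{\tau\leq\rho}\norm{\Gamma_\tau}_\infty
   \lesssim L\Bigl(1+\sum_{\sigma\leq\rho}\abs{c_\sigma}^2\Bigr),
   \qquad\rho\in\Z.
\end{equation}
\end{prop}

We first treat the case where each multiplier may depend on all the preceding terms. Cutting off by outer functions is a familiar device (see e.g.\ \cite{Bourgain}). Here the logarithms of the outer functions will form a martingale.

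\begin{lemma}\label{le:Online}
Let $\mathcal U$ be a finite set of sequences $U=(U_1,\dots,U_m)$ in $L^\infty(\T)$, each of which satisfies
\begin{equation}\label{eq:U}
   \max_b\norm{U_b}_\infty\leq1,\qquad
   \Bignorm{\max_b\Bigabs{\sum_{a\leq b}\lambda_aU_a}}_2\leq1
   \quad\text{whenever all }\abs{\lambda_a}\leq1.
\end{equation}
Then there are $E_b=E_b^U\in H^\infty$, $0\leq b<m$, depending only on $(U_1,\dots,U_b)$, such that $E_b(0)=1$, $\norm{E_b}_\infty\leq e^6$ and $\norm{\sum_bU_bE_{b-1}}_\infty\leq C$ for all $U\in\mathcal U$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
We deduce the lemma from a probabilistic statement.

\begin{claim}\label{cl:Prob}
Let $(\G_b)_{b=0}^m$ be a filtration on a finite probability space $\Omega$, with $\G_0$ trivial. Let $(U_b)$ be adapted and let $\Psi$ be a random element of $L^1(\T)$. Assume that \eqref{eq:U} holds and $\norm{\Psi}_1=1$ at every point of $\Omega$. Then there are adapted $E_b\in H^\infty$ with $E_b(0)=1$, $\norm{E_b}_\infty\leq e^6$ and $\abs{\E\int_\T\sum_bU_bE_{b-1}\Psi}\leq C$.
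\end{claim}

Indeed, as $(E_b^U)$ runs over all systems that meet the requirements of the lemma other than the last one, the families $(\sum_bU_bE^U_{b-1})_U$ fill a convex weak$^*$ compact subset of $L^\infty(\T)^{\mathcal U}$. If this set misses the closed ball of radius $C$, the two are strictly separated by a family $(\Psi_U)$ with $\sum_U\norm{\Psi_U}_1=1$, and we may assume that no $\Psi_U$ is zero. Give $U$ the probability $\norm{\Psi_U}_1$, put $\Psi=\Psi_U/\norm{\Psi_U}_1$, and let $U_1,\dots,U_b$ generate $\G_b$. Then Claim~\ref{cl:Prob} gives a contradiction.

The claim is proved by induction on $m$. A subscript $b$ on $\Psi$, $p^l$, $w$ or $u$ will denote conditional expectation given $\G_b$, and $\Delta X_b=X_b-X_{b-1}$. Put
\[
   p^l=1+(\Re i^{-l}\Psi)_+,\qquad w=\sum_{l=1}^4p^l,\qquad u=\log\max_bw_b\geq0.
\]
Then $\Psi=\sum_{l=1}^4i^lp^l$ and $\int_\T w\leq6$. By Doob's inequality the set $\{u>t\}\subset\Omega\times\T$ has measure at most $6e^{-t}$. Hence $\E\int_\T u<3$, and the martingale $\xi_b=u_b+i\tilde u_b$, where the tilde denotes conjugation on $\T$, has norm $\lesssim1$ in $L^4(\Omega\times\T)$. The outer functions $O_b=e^{-\xi_b}$ satisfy $\abs{O_b}\leq1/w_a$ for all $a\leq b$.

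Let $\tau$ be the first $b$ with $\int_\T u_b>6$, or $\infty$ if there is none. Then $\tau\geq1$, and $\tau<\infty$ with probability at most $\frac12$. For $b<\tau$ set $E_b=O_b/O_b(0)$, noting that $O_b(0)\geq e^{-6}$. On each atom of $\G_a$ contained in $\{\tau=a\}$ choose $E_b$, $b\geq a$, by the induction hypothesis. The terms with $b>\tau$ then contribute at most $C/2$. It remains to bound the other terms by an absolute constant that does not involve $C$. The sequence $e^{-6}1_{\{b\leq\tau\}}U_b/O_{b-1}(0)$ is adapted and satisfies \eqref{eq:U}. Renaming it $U_b$, we have to show that
\begin{equation}\label{eq:Aim}
   \Bigabs{\E\int_\T\sum_bU_bO_{b-1}\Psi}\lesssim1.
\end{equation}

With $S_b=U_1+\dots+U_b$ we have $\sum_bU_bO_{b-1}=S_mO_m-\sum_bS_b\Delta O_b$. The first term contributes at most $1$, since $\abs{O_m\Psi_m}\leq1$. On the segment from $\xi_{b-1}$ to $\xi_b$ the real part is at least $\log w_{b-1}$, so
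\[
   w_{b-1}\abs{\Delta O_b}\leq\min(2,\abs{\Delta\xi_b}),\qquad
   w_{b-1}\abs{\Delta O_b+O_{b-1}\Delta\xi_b}\leq\abs{\Delta\xi_b}^2.
\]
Writing $r_b=\abs{\Delta\Psi_b}/w_{b-1}$ we obtain
\[
   \abs{\Psi_b\Delta O_b+O_{b-1}\Psi_{b-1}\Delta\xi_b}
   \lesssim y_b:=\abs{\Delta\xi_b}^2+\min(r_b,r_b^2).
\]
The product $S_{b-1}O_{b-1}\Psi_{b-1}\Delta\xi_b$ has expectation zero, and $\abs{S_b}\leq1+\abs{S_{b-1}}$. Thus the left-hand side of \eqref{eq:Aim} is at most a constant times
\[
   1+\E\int_\T\sum_b\abs{U_b}\abs{\Delta\xi_b}
   +\E\int_\T\bigl(1+\max_b\abs{S_b}\bigr)Y,
   \qquad Y=\sum_b\E(y_b\mid\G_{b-1}).
\]
Random signs in \eqref{eq:U} give $\sum_b\norm{U_b}_2^2\leq1$. By the Cauchy--Schwarz inequality it therefore suffices to bound $Y$ in $L^2(\Omega\times\T)$.

Let $t_b^l=\Delta p_b^l/p_{b-1}^l>-1$. Then $r_b\leq\sum_l\abs{t^l_b}$, so that $\min(r_b,r_b^2)\lesssim\sum_l(t_b^l-\log(1+t_b^l))$. The $t_b^l$ have conditional mean zero, the logarithms telescope, and $p^l\geq1$. Consequently, for every $b$,
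\[
   \E\Bigl(\sum_{a\geq b}y_a\Bigm|\G_{b-1}\Bigr)
   \lesssim X:=u+\max_a\E(\abs{\xi_m}^2\mid\G_a).
\]
Expanding $Y^2$ and conditioning, as in the energy inequality of \cite{Garsia}, we get $\E Y^2\lesssim\E(YX)$. Hence $\norm{Y}_2\lesssim\norm{X}_2\lesssim1$ by Doob's inequality. This proves \eqref{eq:Aim} and the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Bal}]
Fix an integer $j_0$ above all the non-zero levels that occur in $\mathcal V$, and put $E_\sigma=1$ for $\sigma>j_0$. Given $v$, let $j_b$ be the largest integer at which some level $\sigma\leq j_{b-1}$ is visible. When no non-zero level $\sigma\leq j_{b-1}$ is left, we let $j_b$ and its successors be $-\infty$, where every level counts as visible. The \emph{blocks} are the non-empty intervals $B_b=(j_b,j_{b-1}]$. Put $e_b=\sum_{\sigma\in B_b}\abs{c_\sigma}^2$. If $j_b$ is finite, then some level of $B_b$ is visible at $j_b$, and none is visible at $j_b+1$. Therefore
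\begin{equation}\label{eq:Block}
   e_b\geq2^{j_b+L-j_{b-1}},\qquad\sum_{\sigma\in B_b}\abs{c_\sigma}\lesssim L.
\end{equation}
Let $U_b$ be the sum of those $v_\sigma$, $\sigma\in B_b$, that are visible at $j_{b+2}$, and let $U_b'$ be the sum of the other terms of the block. If $j_{b+2}=-\infty$, then $U_b'=0$. Otherwise \eqref{eq:Block} yields
\begin{equation}\label{eq:Rest}
   \norm{U_b'}_\infty\leq\sum_{\sigma>j_b}2^{(j_{b+2}+L-\sigma)/2}
   \lesssim(e_{b+1}e_{b+2})^{1/2}\leq e_{b+1}+e_{b+2}.
\end{equation}

Split $(U_b)$ into three subsequences according to the residue of $b$ modulo $3$. Cut each of them into consecutive \emph{runs}, closing a run as soon as the sum of $\abs{c_\sigma}^2$ over its monomials reaches $1$. The last run may remain unclosed. In every run this sum is $\lesssim L$. The monomials of a run split into four sequences with strictly monotone exponents. By \eqref{eq:Block} and the $L^2$ maximal inequality for the partial sums of Fourier series \cite{Carleson,Hunt}, each run satisfies \eqref{eq:U} after division by a fixed multiple of $L$. Apply Lemma~\ref{le:Online} to the set of all these normalized runs, for all $v\in\mathcal V$, padded with zeros to a common length. For $\sigma\in B_b$ let $E_\sigma$ be the function by which the lemma multiplies $U_b$.

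This function is determined by $b$ and the monomials of $U_{b-3},U_{b-6},\dots$. On the other hand, $v^{[\sigma]}$ determines $v^{[j]}$ for all $j\geq\sigma$. So for $\sigma\in B_b$ it determines $j_1,\dots,j_{b-1}$, the fact that $j_b<\sigma$, and the monomials of $U_a$ for $a\leq b-3$. Thus $E_\sigma$ depends only on $\sigma$ and $v^{[\sigma]}$.

Put the terms coming from $U_b'$ into $\Gamma_{j_b}$, and put all the terms of a non-zero run into $\Gamma_\tau$, where $\tau$ is its lowest level. By \eqref{eq:Rest} the former contribute $\lesssim\sum_{\sigma\leq\rho}\abs{c_\sigma}^2$ to \eqref{eq:Gamma}. Each run contributes $\lesssim L$. Among the runs with $\tau\leq\rho$ in one residue class, at most one is unclosed and at most one contains a level above $\rho$. Hence there are at most $2+\sum_{\sigma\leq\rho}\abs{c_\sigma}^2$ of them, and \eqref{eq:Gamma} follows.
\end{proof}

\section{Approximation at the two endpoints}
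\label{sec:App}

We now approximate $\ell^2$-valued functions by the Fourier coefficients of $L^\infty(\T)$-valued ones. Throughout, $\K$ is a finite interval of integers. If $F$ takes values in $L^\infty(\T)$, then $F_k(x)$ denotes the $k$th Fourier coefficient of $F(x)$. The first result will serve for $L^\infty$.

\begin{prop}\label{prop:A}
Let $\Omega$ be a finite set and let $a\colon\Omega\to[0,\infty)^\K$ satisfy $\abs{a(x)}\leq1$. Then there is $F\colon\Omega\to L^\infty(\T)$ with $\norm{F(x)}_\infty\lesssim1$ such that $D_k=F_k-a_k$ satisfies
\[
   \abs{D_k(x)-D_k(y)}\lesssim\sum_{j>k}2^{(j-k)/2}\abs{a_j(x)-a_j(y)},
   \qquad x,y\in\Omega,\ k\in\K.
\]
\end{prop}

Here and below $\chi_m$, $m\in\Z$, is the piecewise linear function that equals $1$ at $2^m$, vanishes outside $(2^{m-1},2^{m+1})$, and has no other corners than these three points. Thus $\sum_m\chi_m(t)=1$ and $\sum_m2^m\chi_m(t)=t$ for $t>0$.

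\begin{proof}
Given $x$, let $b_j$, $j\in\K$, be independent random variables such that $b_j=2^m$ with probability $\chi_m(a_j(x))$, and $b_j=0$ if $a_j(x)=0$. Then $\E b_j=a_j(x)$ and $b_j\leq\min(1,2a_j(x))$. Apply Proposition~\ref{prop:Bal}, with $L=1$, to the finitely many configurations $v=(b_jz^{-j})_j$ that can arise, and put
\[
   F(x)(z)=\E\sum_jb_jz^jE_j^v(\bar z).
\]
By \eqref{eq:Gamma}, $\norm{F(x)}_\infty\lesssim1$. The function $E_j^v$ depends only on the truncated variables $b_l1_{\{b_l^2\geq2^{j+1-l}\}}$ with $l>j$. In particular it is independent of $b_j$, so
\[
   D_k(x)=\sum_{j>k}a_j(x)\kappa_{jk}(x),\qquad
   \kappa_{jk}(x)=\E\,\widehat{E_j^v}(j-k),\qquad\abs{\kappa_{jk}}\lesssim1.
\]
Since $\chi_m$ is $2^{1-m}$-Lipschitz, the laws of the $l$th truncated variable at $x$ and at $y$ differ in total variation by $\lesssim2^{(l-j)/2}\abs{a_l(x)-a_l(y)}$. Hence $\abs{\kappa_{jk}(x)-\kappa_{jk}(y)}$ is dominated by the sum of these quantities over $l>j$. Summation over $j$ gives the assertion.
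\end{proof}

The second result will serve for $\BMO$, by way of a stopping tree.

\begin{prop}\label{prop:B}
Let $L\geq5$. Let $s$ map the vertices of a finite rooted tree into $[0,\infty)^\K$, with $\abs{s(x)-s(y)}\leq1$ for adjacent $x,y$. Then there is an $L^\infty(\T)$-valued function $S$ on the vertices such that $\norm{S(x)-S(y)}_\infty\lesssim L$ for adjacent $x,y$, and
\[
   \abs{S_k(x)-s_k(x)}\lesssim L2^{-L}s_k(x)+\max_{j<k}s_j(x),\qquad k\in\K.
\]
\end{prop}

An empty maximum is $0$. We shall first build a function whose derivative is bounded only on average, and then make it Lipschitz by delaying its increments. The next lemma does this with exponential weights like those in Jones's solution of the $\bar\partial$-equation \cite{Jones}.

\begin{lemma}\label{le:Delay}
Let $h_\tau=\delta2^\tau$, where $\delta>0$. Let $\mu_\tau$, $\tau\in\Z$, be compactly supported Banach space valued measures on $\R$, finitely many of them non-zero, such that
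\[
   \sum_{\tau\leq\rho}\abs{\mu_\tau}(J)\leq A(\abs{J}+h_\rho)
\]
for all $\rho$ and all closed intervals $J$. Then there are continuous functions $0\leq\omega_\tau(x,y)\leq1$, equal to $1$ for $y\leq x-h_\tau$, such that
\[
   S(x)=\sum_\tau\int_{(-\infty,x]}\omega_\tau(x,y)\,d\mu_\tau(y)
\]
is $e^3A$-Lipschitz. For fixed $A$ and $\delta$, the value $S(x)$ depends only on the restrictions of the measures to $(-\infty,x]$.
\end{lemma}

\begin{proof}
Put $m_\tau(x)=\abs{\mu_\tau}([x-h_\tau,x])/(Ah_\tau)$ and $g_\rho=\exp(-\sum_{\tau\leq\rho}m_\tau)$. The mean of $\sum_{\tau\leq\rho}m_\tau$ over an interval of length $h_\rho$ is at most $3$. By Jensen's inequality the mean of $g_\rho$ is at least $e^{-3}$. So we may take
\[
   \omega_\tau(x,y)=\min\Bigl(1,\frac{e^3}{h_\tau}\int_y^xg_\tau\Bigr),\qquad y\leq x,
\]
and $\omega_\tau(x,y)=0$ for $y>x$. As a function of $x$ this changes only on $[y,y+h_\tau]$. Hence $\norm{S(x')-S(x)}\leq e^3A\int_x^{x'}\sum_\tau m_\tau g_\tau$ for $x<x'$. Finally, $\sum_\tau m_\tau g_\tau\leq\sum_\tau(g_{\tau-1}-g_\tau)\leq1$.
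\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
View the edges as unit intervals and extend $s$ linearly. Attach a half-line to the root, along which $s$ goes to $0$ at unit speed and then stays there, and attach a half-line to each leaf, on which $s$ is constant. Each branch is now a copy of $\R$, with the root at $0$. We work on one branch. The value at $x$ of every object below is determined by the restriction of $s$ to $(-\infty,x]$, so the constructions on different branches agree where the branches overlap.

Write $s_k^*=\max_{j\leq k}s_j$ and
\[
   u_k=(s_k-16s_{k-1}^*)_+,\qquad p_{k,\sigma}=u_k\chi_\sigma(s_k).
\]
We only use $\sigma\geq\sigma_0$, with $\sigma_0$ so small that $\sum_\sigma p_{k,\sigma}=u_k$ at all vertices of the tree. Almost everywhere,
\[
   \sum_\sigma\abs{p_{k,\sigma}'}\lesssim1_{\{u_k>0\}}\bigl(\abs{s_k'}+\abs{(s_{k-1}^*)'}\bigr),
\]
and $(s_{k-1}^*)'=s_j'$ for an index $j$ at which the maximum is attained (if the maximum is not empty). If $k<l$ and $u_k>0$, then $s_{l-1}^*>s_{k-1}^*$, so different $k$ with $u_k>0$ give different $j$. Thus $\sum_{k,\sigma}\abs{p_{k,\sigma}'}^2\lesssim\abs{s'}^2$. After multiplying $s$ at the outset by a small absolute constant, we may assume that $\abs{s'}\leq1$ and $\sum_{k,\sigma}\abs{p_{k,\sigma}'}^2\leq1$.

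Let $h_\sigma=2^{\sigma-L}$. Let $q_{k,\sigma}$ be linear between consecutive points of $h_\sigma\Z$, with $q_{k,\sigma}(x)=p_{k,\sigma}(x-h_\sigma)$ at these points, and let $q'_{k,\sigma}$ be its right derivative. Then $\abs{q_{k,\sigma}-p_{k,\sigma}}\leq2h_\sigma$. Call the pair $(k,\sigma)$ \emph{active} at $x$ if
\[
   s_{k-1}^*(x)<2^{\sigma-2}<s_k(x)<2^{\sigma+2}.
\]
If $p_{k,\sigma}(y)\neq0$, the pair is active at all $x$ with $\abs{x-y}\leq2^{\sigma-3}$. As $L\geq5$, we get:
\begin{equation}\label{eq:Active}
   \text{$(k,\sigma)$ is active at $x$ unless $q_{k,\sigma}$ and $q_{k,\sigma}'$ vanish on $[x-2^{\sigma-5},x]$.}
\end{equation}
For an active pair, $k$ is the first index with $s_k(x)>2^{\sigma-2}$. So $k$ is a non-decreasing function of $\sigma$, and it takes each value at most four times. It follows that
\[
   q_\sigma(x)=\sum_kq_{k,\sigma}(x)z^k
\]
is a monomial of modulus $\lesssim2^\sigma$ and that $v(x)=(q_\sigma'(x))_\sigma$ is a configuration. Its coefficients $c_\sigma(x)$ are means of $p'_{k,\sigma}$ over the preceding interval of the grid $h_\sigma\Z$. Hence
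\begin{equation}\label{eq:Energy}
   \sum_{\sigma\leq\rho}\int_J\abs{c_\sigma}^2\leq\abs{J}+2h_\rho
\end{equation}
for every interval $J$.

Only finitely many configurations occur on the whole tree. Apply Proposition~\ref{prop:Bal} to them, and put $P(x)=\sum_\sigma q_\sigma(x)E_\sigma^{v(x)}$. This function vanishes near $-\infty$, and
\[
   dP=\sum_\tau\mu_\tau+\sum_\sigma\nu_\sigma,\qquad
   \mu_\tau=\Gamma_\tau^{v(x)}\,dx,\qquad\nu_\sigma=q_\sigma(x)\,dE_\sigma^{v(x)}.
\]
Each $\nu_\sigma$ consists of finitely many point masses of norm $\lesssim2^\sigma$.

\begin{claim}\label{cl:Pack}
For every $\rho$ and every closed interval $J$,
\[
   \sum_{\tau\leq\rho}\abs{\mu_\tau}(J)\lesssim L(\abs{J}+h_\rho),\qquad
   \sum_{\sigma\leq\rho}\abs{\nu_\sigma}(J)\lesssim\abs{J}+2^\rho.
\]
\end{claim}

The first estimate is immediate from \eqref{eq:Gamma} and \eqref{eq:Energy}. For the second, suppose that $E_\sigma^{v(x)}$ jumps at $x$. Then $v(x)^{[\sigma]}$ jumps as well. So for some level $\lambda$ the point $x$ is an endpoint of an interval $I$ of the grid $h_\lambda\Z$ on which $\lambda$ is visible at $\sigma$. Visibility means that $2^\sigma\leq\int_I\abs{c_\lambda}^2$. Thus all the point masses associated with a given pair $(\lambda,I)$ have total norm $\lesssim\int_I\abs{c_\lambda}^2$. By \eqref{eq:Energy}, the pairs with $\lambda\leq\rho+L$ and $I\cap J\neq\emptyset$ contribute $\lesssim\abs{J}+2^\rho$. If $\lambda>\rho+L$, then $x\in2^\rho\Z$. There are at most $2^{-\rho}\abs{J}+1$ such points in $J$, and each of them carries mass $\lesssim\sum_{\sigma\leq\rho}2^\sigma$. This proves the claim.

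Apply Lemma~\ref{le:Delay} to $(\mu_\tau)$ with $\delta=2^{-L}$ and to $(\nu_\sigma)$ with $\delta=2^{-5}$, using the same constants $A$ on all branches. The sum $S$ of the two resulting functions has Lipschitz constant $\lesssim L$.

It remains to estimate the coefficients at a vertex $x$. The difference $P(x)-S(x)$ involves only the restrictions of $\mu_\tau$ to $[x-h_\tau,x]$ and of $\nu_\sigma$ to $[x-2^{\sigma-5},x]$. By Claim~\ref{cl:Pack} their masses are $\lesssim L2^{\tau-L}$ and $\lesssim2^\sigma$, respectively. By \eqref{eq:Active} and the analyticity of the multipliers, the $k$th coefficient of the first restriction vanishes unless some $(j,\sigma)$ with $j\leq k$ and $\sigma\geq\tau$ is active at $x$. In that case $2^\tau<4s_k^*(x)$. The jumps of $E_\sigma$ vanish at the origin of the disc. So the $k$th coefficient of the second restriction vanishes unless some $(j,\sigma)$ with $j<k$ is active at $x$, and then $2^\sigma<4s_{k-1}^*(x)$. Summing geometric series, we find that
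\[
   \abs{P_k(x)-S_k(x)}\lesssim L2^{-L}s_k^*(x)+s_{k-1}^*(x).
\]
In the same way $E_\sigma(0)=1$ gives $\abs{P_k(x)-\sum_\sigma q_{k,\sigma}(x)}\lesssim s_{k-1}^*(x)$. Finally, $\abs{\sum_\sigma q_{k,\sigma}(x)-u_k(x)}\lesssim2^{-L}s_k(x)$, because only active pairs contribute, and $\abs{u_k-s_k}\leq16s_{k-1}^*$. Since $s_k^*\leq s_k+s_{k-1}^*$, the proposition follows.
\end{proof}

\section{The interpolation spaces}
\label{sec:Int}

The hard inclusion in Theorem~\ref{thm:Main} is a bilinear inequality, which we prove first in a finite dyadic model. Fix a cube $R$ and finitely many generations of its dyadic subcubes, and consider functions that are constant on the smallest of them. Let $\norm{\cdot}_d$ be defined like $\norm{\cdot}_*$, but with these dyadic cubes only. For $g$ of mean zero put $\norm{g}_{h(R)}=\sup\{\abs{\int_R\varphi g}:\norm{\varphi}_d\leq1\}$. For finite sequences $f=(f_k)$ and $(g_k)$, indexed by integers, we write
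\begin{gather*}
   N_0(f)=\norm{(2^{-k\theta}f_k)_k}_\infty,\qquad
   N_1(f)=\norm{(2^{k(1-\theta)}f_k)_k}_d,\\
   G_j(z)=\sum_k2^{k(\theta-j)}g_kz^k,\qquad j=0,1.
\end{gather*}

\begin{prop}\label{prop:Dyadic}
If the $g_k$ have mean zero, then
\[
   \Bigabs{\int_R\Bigl(\sum_kf_k\Bigr)\Bigl(\sum_kg_k\Bigr)}
   \lesssim\bigl(N_0(f)+N_1(f)\bigr)\int_\T\bigl(\norm{G_0}_{L^1(R)}+\norm{G_1}_{h(R)}\bigr).
\]
\end{prop}

\begin{proof}
Assume that the last integral equals $1$ and that $g_k=0$ for $k\notin\K$. Define
\[
   \Lambda(\alpha,\beta)=\sup\Bigl\{\Bigabs{\sum_{k\in\K}\int_Rf_kg_k}:
   N_0(f)\leq\alpha,\ N_1(f)\leq\beta\Bigr\}.
\]
We show that there is $C=C(n,\theta)$ such that, for all $L\geq5$ and $\alpha,\beta>0$,
\begin{align}
   \Lambda(\alpha,\beta)&\leq CL^2\alpha+\Lambda(CL^2\alpha,\,CL2^{-L}\beta),\label{eq:RecA}\\
   \Lambda(\alpha,\beta)&\leq CL^2\beta+\Lambda(CL2^{-L}\alpha,\,CL^2\beta).\label{eq:RecB}
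\end{align}
Let $f=(f_k)_{k\in\K}$ be admissible for $\Lambda(\alpha,\beta)$. We use the results of Section~\ref{sec:App} in the following way. A complex sequence is split into the positive and negative parts of its real and imaginary parts, and each of these into the $L$ subsequences with indices $r+Lj$, $0\leq r<L$. The proposition in question is applied to each of the $4L$ pieces, indexed by $j$. Its output $\Phi(z)$ is replaced by $z^r\Phi(z^L)$, and the results are added with the appropriate factors $\pm1$, $\pm i$.

Applying Proposition~\ref{prop:A} in this way to $a_k=2^{-k\theta}f_k/\alpha$, we get $F$ with $\norm{F(x)}_\infty\lesssim L$ such that $D_k=F_k-a_k$ satisfies
\[
   2^k\abs{D_k(x)-D_k(y)}\lesssim\sum_{j\geq1}2^{j/2-Lj}\,2^{k+Lj}\abs{a_{k+Lj}(x)-a_{k+Lj}(y)}.
\]
Put $\tilde f_k=-\alpha2^{k\theta}D_k$. The variance of $\varphi$ on a cube is half the mean of $\abs{\varphi(x)-\varphi(y)}^2$. So Young's inequality gives $N_1(\tilde f)\lesssim2^{-L}\beta$, and Bessel's inequality gives $N_0(\tilde f)\lesssim L\alpha$. Moreover,
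\[
   \Bigabs{\sum_k\int_R(f_k-\tilde f_k)g_k}
   =\alpha\Bigabs{\int_\T\int_RF(\cdot)(z)\,G_0(\bar z)}\lesssim L\alpha.
\]
This proves \eqref{eq:RecA}.

For \eqref{eq:RecB} let $s_k=2^{k(1-\theta)}f_k/\beta$, so that $\norm{s}_d\leq1$. We form the usual stopping tree, whose root is $R$ and whose leaves are the smallest cubes. If a vertex $Q$ is not a leaf, its children are the maximal dyadic cubes $Q'\subset Q$ on which $\abs{s-s_Q}^2$ has mean greater than $2$, together with the smallest cubes of $Q$ that these do not cover. The children of the first kind cover at most half of $Q$, and $\abs{s_{Q'}-s_Q}^2\leq2^{n+1}$ for every child $Q'$. Apply Proposition~\ref{prop:B}, after rescaling, to the function $Q\mapsto s_Q$. We obtain $S$ whose increments along edges are $\lesssim L^2$. Its values at the leaves define a function on $R$, and
\[
   2^{-k}\abs{S_k-s_k}\lesssim L2^{-L}\,2^{-k}\abs{s_k}+\sum_{j\geq1}2^{-Lj}\,2^{-(k-Lj)}\abs{s_{k-Lj}}.
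\]
Hence $\tilde f_k=\beta2^{-k(1-\theta)}(s_k-S_k)$ satisfies $N_0(\tilde f)\lesssim L2^{-L}\alpha$. Let $I$ be a dyadic cube and $Q$ the smallest vertex containing it. The leaves in $I$ that lie more than $j$ edges below $Q$ have total measure at most $2^{1-j}\abs{I}$. Therefore $\norm{S(\cdot)(z)}_d\lesssim L^2$ for almost every $z\in\T$. Bessel's inequality now gives $N_1(\tilde f)\lesssim L^2\beta$, and pairing $S$ with $G_1$ gives $\abs{\sum_k\int_R(f_k-\tilde f_k)g_k}\lesssim L^2\beta$. This proves \eqref{eq:RecB}.

Let $\eta$ be $\theta/2$ or $(1+\theta)/2$, and put $M=\sup\Lambda(\alpha,\beta)/(\alpha^{1-\eta}\beta^\eta)$. Since $\K$ is finite, $\Lambda(\alpha,\beta)/\min(\alpha,\beta)$ is bounded, so $M<\infty$. We use \eqref{eq:RecA} when $\alpha\leq\beta$ and \eqref{eq:RecB} when $\beta<\alpha$, and obtain
\[
   M\leq CL^2+CL^2\,2^{-L\min(\eta,1-\eta)}M.
\]
For a large $L=L(n,\theta)$ this yields $M\lesssim1$. Now suppose that $N_0(f)+N_1(f)\leq1$. Shifting the sequence $f$, we see that
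\[
   \Bigabs{\sum_k\int_Rf_{k+m}g_k}\leq\Lambda(2^{m\theta},2^{-m(1-\theta)})\lesssim2^{m(\theta-\eta)},
   \qquad m\in\Z.
\]
Take $\eta=\theta/2$ for $m<0$ and $\eta=(1+\theta)/2$ for $m\geq0$, and sum over $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Put $X_0=L^1$, $X_1=H^1$ and $X=[X_0,X_1]_\theta$. We need three known facts. First, $H^1$ is dense in $X$ and $X^*=[L^\infty,\BMO]^\theta$. This is Calder\'on's duality theorem, applied after $L^1$ has been replaced by the closure of $H^1$ in it, that is, by the functions of integral zero \cite[Thms~4.2.2 and~4.5.1]{BL}. Second, for any couple the lower space is the closure of the intersection in the upper space, with the same norm \cite{Bergh}. So (ii) follows from (i). Third, $X$ consists of the sums $g=\sum_{k\in\Z}g_k$ for which $(2^{k(\theta-j)}g_k)_k$ is the sequence of Fourier coefficients of a function $G_j\in L^1(\T;X_j)$, $j=0,1$, and $\norm{g}_X$ is comparable to the infimum of
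\begin{equation}\label{eq:Periodic}
   \int_\T\bigl(\norm{G_0}_{L^1}+\norm{G_1}_{H^1}\bigr).
\end{equation}
This is Cwikel's periodic description of the complex method; see \cite{Cwikel} and \cite[Sec.~3]{LL}.

We begin with the inclusion $Y_\theta\subset X^*$. The passage from the dyadic model uses averaging over translations, as in \cite{Davis} and \cite{GJ}. Let $N\geq1$, and translate the dyadic grid of $\R^n$ by a random vector, uniformly distributed in $[0,2^N)^n$. Let $A_m$ be the operator of averaging over the grid cubes of side $2^m$, and put $T=A_{-N}-A_N$. With $R$ running over the grid cubes of side $2^N$, we have
\begin{equation}\label{eq:Shift}
   \E\sum_R\norm{Tg}_{h(R)}\lesssim\norm{g}_{H^1}.
\end{equation}
It suffices to check this for an atom, that is, a function $g$ of integral zero supported on a cube $I$, of side $2^l$ say, with $\abs{g}\leq1/\abs{I}$. Let $l'$ be the point of $[-N,N]$ nearest to $l$. If $\varphi=A_{-N}\varphi$ and $\norm{\varphi}_d\leq1$ on each $R$, then
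\[
   \int\varphi\,Tg=\int(\varphi-A_{l'}\varphi)g+\sum_{m=l'}^{N-1}\int(A_m\varphi-A_{m+1}\varphi)g.
\]
Every term is $\lesssim1$ in modulus. The term with index $m$ vanishes if $I$ lies in one grid cube of side $2^m$, and this fails with probability $\lesssim2^{l-m}$. Since $m\geq l$ in the sum, \eqref{eq:Shift} follows.

Let $f=\sum f_k$ be a finite sum for which the expression in \eqref{B} is at most $1$, and let $g=\sum g_k$ be a finite sum with $g_k\in H^1$. Apply Proposition~\ref{prop:Dyadic} on each $R$ to $(A_{-N}f_k)$ and $(Tg_k)$, add, and take expectations. By \eqref{eq:Shift} and the bound $\norm{T}_{L^1\to L^1}\leq2$, the quantity $\E\abs{\int f\,Tg}$ is dominated by \eqref{eq:Periodic}. As $g$ has integral zero, $\E\norm{Tg-g}_1\to0$ when $N\to\infty$. So $\abs{\int fg}$ is dominated by \eqref{eq:Periodic} too. Since $f$ is bounded, Fej\'er means remove the restriction that $\sum g_k$ be finite, and thus $\norm{f}_{X^*}\lesssim1$. For a general element of $Y_\theta$ the partial sums are therefore bounded in $X^*$, and they converge on the dense subspace $H^1$. Hence $Y_\theta\subset X^*$ continuously.

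Next let $(g_k)$ satisfy \eqref{H}. By the Cauchy--Schwarz inequality on $\T$ and Parseval's formula, the series $G_0$ and $G_1$ converge in $L^1(\T;L^1)$ and $L^1(\T;H^1)$, and \eqref{eq:Periodic} is dominated by the integral in \eqref{H}. Thus $Z_\theta\subset X$. The space $Z_\theta$ is complete, being a quotient of a closed subspace of $L^1(\ell^2)$, and it contains $H^1$ as a dense subspace. So $X^*\subset Z_\theta^*\subset\BMO$.

Finally, let $f\in Z_\theta^*$ have norm $1$. The Hahn--Banach theorem gives $(\varphi_{k,j})_{k\geq0,\,0\leq j\leq n}$ in the unit ball of $L^\infty(\ell^2)$ such that, as functionals on $H^1$,
\[
   f=u_k+b_k,\qquad u_k=2^{k\theta}\varphi_{k,0},\qquad
   b_k=-2^{-k(1-\theta)}\sum_{j=1}^nR_j\varphi_{k,j},
\]
for every $k\geq0$. Put $f_0=u_0$ and $f_k=u_k-u_{k-1}$ for $k\geq1$. The latter equals $b_{k-1}-b_k$ modulo constants. The Riesz transforms map $L^\infty(\ell^2)$ into $\ell^2$-valued $\BMO$, so the expression in \eqref{B} is $\lesssim1$, and $\sum f_k=f$. Altogether
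\[
   Y_\theta\subset X^*\subset Z_\theta^*\subset Y_\theta
\]
with continuous inclusions. This proves (i). It also shows that the norms of $X$ and $Z_\theta$ are equivalent on their common dense subspace $H^1$, which gives (iii).
\end{proof}

\section{Comparison with the real method}
\label{sec:Real}

Corollary~\ref{cor:Real} is obtained by testing \eqref{B} on functions of $\log\abs{x}$. The functions $e_k(x)=\exp(i2^{-k}\log\abs{x})$ satisfy $\norm{e_k}_\infty=1$ and $\norm{e_k}_*\lesssim2^{-k}$. So for every bounded sequence $c=(c_k)_{k\geq0}$ the series $h_c=\sum_kc_k2^{k\theta}e_k$ converges in $\BMO$. By the $J$-method, $h_c\in(L^\infty,\BMO)_{\theta,q}$ whenever $c\in\ell^q$.

\begin{lemma}\label{le:Lac}
The function $h_c$ belongs to $Y_\theta$ if and only if $c\in\ell^2$.
\end{lemma}

\begin{proof}
Sufficiency is clear. Conversely, let $h_c=\sum_jf_j$, where $(f_j)$ satisfies \eqref{B}. Write $A\varphi(t)$ for the mean of $\varphi$ over the ball $\abs{x}<e^t$, and put $D\varphi(t)=A\varphi(t+1)-A\varphi(t)$. Then $\abs{D\varphi}\lesssim\norm{\varphi}_*$, also for $\ell^2$-valued $\varphi$. Moreover, $Ae_k(t)=\gamma_k\exp(i2^{-k}t)$ with $\gamma_k=n/(n+i2^{-k})$.

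Fix a translation invariant mean on the bounded continuous functions on $\R$, and let $d_{jk}$ be the mean of $Af_j(t)\exp(-i2^{-k}t)$. The corresponding coefficient of $Df_j$ is $(\exp(i2^{-k})-1)d_{jk}$. Bessel's inequality and \eqref{B} give
\[
   \sum_{j,k}\bigl(4^{-j\theta}+4^{j(1-\theta)-k}\bigr)\abs{d_{jk}}^2<\infty.
\]
Since $Dh_c=\sum_jDf_j$ uniformly, we have
\[
   \gamma_kc_k=2^{-k\theta}\sum_jd_{jk}
   =\sum_{j\leq k}2^{-(k-j)\theta}\,2^{-j\theta}d_{jk}
   +\sum_{j>k}2^{-(j-k)(1-\theta)}\,2^{j(1-\theta)-k}d_{jk}.
\]
By the Cauchy--Schwarz inequality, $c\in\ell^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Real}]
If $q\leq2$, the $J$-method writes each element of $(L^\infty,\BMO)_{\theta,q}$ as $\sum_{k\in\Z}f_k$ with
\[
   \sum_k\bigl(4^{-k\theta}\norm{f_k}_\infty^2+4^{k(1-\theta)}\norm{f_k}_*^2\bigr)<\infty.
\]
The terms with $k<0$ have a bounded sum, which can be added to $f_0$. Then \eqref{B} holds. If $q>2$, apply Lemma~\ref{le:Lac} with $c\in\ell^q\setminus\ell^2$. In view of Theorem~\ref{thm:Main} this proves (i).

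Let $\lambda(x)=1+\log^+(1/\abs{x})$, $f=\lambda^\theta$ and $f_k=\lambda^\theta\chi_k(\lambda)$ for $k\geq0$. Then $(2^{-k\theta}f_k)$ is bounded, and $(2^{k(1-\theta)}f_k)$ is an $\ell^2$-valued Lipschitz function of $\lambda\in\BMO$. Thus $f\in Y_\theta$. For $t\geq1$ every $\varphi\in\BMO$ satisfies $\abs{A\varphi(-t)-A\varphi(0)}\lesssim K(t,\varphi)$, and $Af(-t)\geq t^\theta$. So $K(t,f)\gtrsim t^\theta$ for large $t$, and by concavity $K(t,f)\gtrsim\min(t,t^\theta)$ for all $t>0$.

The partial sums of $\sum f_k$ are bounded in $[L^\infty,\BMO]_\theta$ and tend to $f$ in $\BMO$. By Fatou's lemma they are unbounded in $(L^\infty,\BMO)_{\theta,q}$ if $q<\infty$. The closed graph theorem excludes an inclusion in this case, while for $q=\infty$ the inclusion holds for every couple. This proves (ii). Finally, if all $c_k$ equal a small positive constant, then $K(t,h_c)$ is at most a small multiple of $\min(t,t^\theta)$, and $h_c\notin Y_\theta$ by Lemma~\ref{le:Lac}. This proves (iii).
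\end{proof}

\end{document}
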